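\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{mydef}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{cond}{Assumption}

\DeclareMathOperator{\dv}{div}
\def\bu{\boldsymbol{u}}
\def\pt{\partial_t}
\def\pr{\partial_r}
\def\px{\partial_x}
\def\ph{\partial_h}
\def\dt{\frac{d}{dt}}

\title{A Short Construction of Expanding Weak Solutions to the Free Boundary Spherically Symmetric Navier-Stokes-Poisson Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study radial motions of a viscous polytropic star with constant viscosity and adiabatic exponent $\gamma\in(\frac65,\frac43]$. Cao proved that global weak solutions exist when the mass is below the Lane-Emden mass ($\gamma=\frac43$), or when the data lie in the invariant set of Cheng, Cheng and Lin ($\gamma<\frac43$). We give a short, self-contained proof of this theorem. The solution is obtained by a single limit from a system of ODEs for finitely many mass shells. An explicit formula for the density gives both its strong convergence and a pointwise bound away from the origin, so no weak convergence theory for the pressure is needed. The same approximation shows that the radius of the weak solution is comparable to $(1+t)^{\frac1{3\gamma}}$.
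\end{abstract}

\tableofcontents

\section{Introduction}
A self-gravitating viscous polytropic gas in $\mathbb{R}^3$, with density $\rho\ge0$, velocity $\bu$ and potential $\varPhi$, obeys the Navier-Stokes-Poisson system
\begin{equation}\label{nsp}
\begin{cases}
\pt\rho+\dv(\rho\bu)=0,\\
\pt(\rho\bu)+\dv(\rho\bu\otimes\bu)+\nabla\rho^\gamma=\varepsilon\Delta\bu+(\eta+\frac13\varepsilon)\nabla\dv\bu-\rho\nabla\varPhi,\\
\Delta\varPhi=4\pi\rho.
\end{cases}
\end{equation}
Throughout the paper $\gamma\in(\frac65,\frac43]$, and the shear and bulk viscosities $\varepsilon,\eta\ge0$ are constants with
\[
\nu:=\eta+\tfrac43\varepsilon>0.
\]

The radial equilibria of \eqref{nsp} are the Lane-Emden stars. For each $\mu>0$, the equation
\begin{equation}\label{LE}
\pr\rho^\gamma=-\frac{4\pi\rho}{r^2}\int_0^r\rho s^2ds
\end{equation}
has a unique solution $\rho_\mu$ with central density $\mu$. It reaches zero at a finite radius $R_\mu$ and is extended by zero from there. The profiles $\rho_\mu$ are rescalings of each other, and their masses and energies satisfy \cite{Chan}
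\begin{equation}\label{scaling}
M_\mu=M_1\mu^{\frac{3\gamma-4}2},\qquad E_\mu=E_1\mu^{\frac{5\gamma-6}2}.
\end{equation}
When $\gamma=\frac43$, they all have the same mass $M_{ch}$.

For our range of $\gamma$, the energy is coercive only under a restriction on the data. Kong and Li \cite{KL} obtained global radial weak solutions of the free boundary problem for \eqref{nsp} below a critical mass. For the Euler-Poisson equations, Cheng, Cheng and Lin \cite{CCL} used a variational description of $\rho_\mu$ to find admissible sets of data that reach up to the Lane-Emden stars. Cao \cite{Cao} then proved global existence for the viscous problem on these sets. This is the theorem that we reprove.

The proofs in \cite{KL,Cao} first solve the problem outside a small ball and then let the ball shrink. Near the free boundary, compactness comes from estimates on derivatives of the density and the velocity. Near the origin, it comes from the method of Lions \cite{Lions} and Jiang and Zhang \cite{JZ}. In \cite{Cao} this takes an $L^{2\gamma}$ estimate, the weak continuity of the effective viscous flux, renormalization and Young measures, all on a moving domain. The two limits are then glued together.

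We replace these steps by three estimates for a system of ODEs and the Arzel\`a-Ascoli theorem. Most of the tools are classical. Lagrangian difference schemes were used by Hoff \cite{H86} and by Chen and Kratka \cite{CK}. Limits along particle paths, with a possible vacuum core, appear in \cite{H92,HJ,CHZ}. Our formula for the density is of the type introduced by Kazhikhov and Shelukhin \cite{KS}, and the damping effect of the pressure on the density was exploited by Zlotnik \cite{Z}. The additional observation here is that the formula, applied on a short time interval, bounds the density of a particle in terms of its \emph{present} distance from the origin. The pointwise bounds in \cite{KL,Cao} depend on the mass enclosed by the particle and degenerate as that mass tends to zero. Ours does not, and so the inner region needs no compactness argument of its own.

\section{Formulation and main results}
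Let $r=|\boldsymbol{x}|$ and $\bu=u(r,t)\boldsymbol{x}/r$, and let the gas be confined to $r\le a(t)$. We write
\[
dV=4\pi r^2dr,\qquad \dv f=\pr f+\frac{2f}r,\qquad m(r)=\int_0^r\rho\,dV,\qquad \sigma=\rho^\gamma-\nu\dv u .
\]
The quantity $\sigma$ is the effective viscous flux. The free boundary problem consists of the equations
\begin{equation}\label{rad}
\pt\rho+\dv(\rho u)=0,\qquad \rho(\pt u+u\pr u)+\pr\sigma=-\frac{\rho m}{r^2}
\end{equation}
for $0<r<a(t)$, and the conditions
\begin{equation}\label{bc}
\rho(a(t),t)=\sigma(a(t),t)=0,\qquad a'(t)=u(a(t),t),\qquad u(0,t)=0.
\end{equation}
We use the notion of solution of \cite[Definition 2.1]{Cao}. Put $\Omega_T=\{(r,t):0\le r<a(t),\ 0\le t\le T\}$.

\begin{mydef}[Weak solutions]\label{def}
A triple $(\rho,u,a)$, with $\rho\ge0$ and $\rho=0$ for $r>a(t)$, is a weak solution of \eqref{rad}-\eqref{bc} on $[0,T]$ if the following hold.
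\begin{enumerate}
\item[(i)] We have $a\in H^1(0,T)$. With respect to $dV$ on $(0,a(t))$, we have $\rho\in L^\infty_t(L^1\cap L^\gamma)$, $\sqrt\rho u\in L^\infty_tL^2$ and $\dv u\in L^2_tL^2$.
\item[(ii)] For $0\le t_1<t_2\le T$ and $\varphi,\psi\in C^1_c(\Omega_T)$ with $\psi/r$ bounded,
\begin{align}
\int\rho\varphi\,dV\Big|_{t_1}^{t_2}&=\int_{t_1}^{t_2}\!\!\int\rho(\pt\varphi+u\pr\varphi)\,dVdt,\label{wmass}\\
\int\rho u\psi\,dV\Big|_{t_1}^{t_2}&=\int_{t_1}^{t_2}\!\!\int\Big(\rho u\pt\psi+\rho u^2\pr\psi-\frac{\rho m}{r^2}\psi+\rho^\gamma\dv\psi-\mathcal B(u,\psi)\Big)dVdt,\label{wmom}
\end{align}
where $\mathcal B(u,\psi)=(\eta-\frac23\varepsilon)\dv u\dv\psi+2\varepsilon(\pr u\,\pr\psi+2u\psi/r^2)$.
\item[(iii)] The potential satisfies $\dv\pr\varPhi=4\pi\rho$ a.e. and tends to zero at infinity.
\item[(iv)] The traces of $\rho$ and $\sigma$ at $r=a(t)$ vanish.
\end{enumerate}
\end{mydef}

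We always take $\varPhi(r)=-\int_r^\infty m(s)s^{-2}ds$, so that (iii) is automatic. Define
\[
M(\rho)=\int\rho\,dV,\qquad K(\rho,u)=\frac12\int\rho u^2dV,\qquad U(\rho)=\int\rho^\gamma dV,\qquad W(\rho)=\int\frac{\rho m}r\,dV,
\]
\[
E(\rho,u)=K+\frac U{\gamma-1}-W,\qquad Q(\rho)=3U-W.
\]
For $\gamma<\frac43$, let $l_1=E_1+M_1^2/R_1$, which is the number $S_1(\rho_1)$ of \cite{CCL,Cao}. The set $\mathcal I$ consists of the pairs $(\rho,u)$ with $Q(\rho)>0$ and
\begin{equation}\label{I}
M(\rho)<\Big(\frac{5\gamma-6}{2(\gamma-1)}\Big)^{\frac{2(\gamma-1)}{5\gamma-6}}\Big(\frac{4-3\gamma}{5\gamma-6}\Big)^{\frac{4-3\gamma}{5\gamma-6}}l_1^{\frac{2(\gamma-1)}{5\gamma-6}}\frac{R_1}{M_1}E(\rho,u)^{\frac{3\gamma-4}{5\gamma-6}}.
\end{equation}
Given initial data $(\rho_0,u_0)$ on $[0,a_0)$, we set $M=M(\rho_0)$ and $E_0=E(\rho_0,u_0)$.

\begin{cond}\label{A}
Either $\gamma=\frac43$ and $M<M_{ch}$, or $\gamma\in(\frac65,\frac43)$ and $(\rho_0,u_0)\in\mathcal I$.
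\end{cond}

\begin{theorem}[Global existence]\label{T1}
Let the initial data satisfy Assumption \ref{A} and
\begin{equation}\label{data}
\begin{gathered}
\rho_0\in L^\infty(0,a_0)\cap C((0,a_0]),\qquad \rho_0>0\text{ on }(0,a_0),\qquad\rho_0(a_0)=0,\\
u_0\in H^1([0,a_0),r^2dr).
\end{gathered}
\end{equation}
Then there is a triple $(\rho,u,a)$ with these data which is a weak solution of \eqref{rad}-\eqref{bc} on $[0,T]$ for every $T>0$. For all $t\ge0$,
\begin{equation}\label{energy}
0\le E(\rho(t),u(t))\le E_0-\nu\int_0^t\!\!\int_0^{a(s)}(\dv u)^2dVds.
\end{equation}
Moreover, $a\in C^1([0,\infty))$, $a'(t)=u(a(t),t)$, and $\rho$ is bounded on $\{r\ge\delta,\ t\ge0\}$ for each $\delta>0$.
\end{theorem}

\begin{rmk}
Theorem \ref{T1} contains \cite[Theorem 2.1]{Cao}. That theorem assumes $\rho_0^k\in H^1([0,a_0),r^2dr)$ with $0<k\le\gamma-\frac12$, which implies the continuity in \eqref{data}. It also imposes a compatibility condition on $u_0$ at $a_0$, which we do not need. Neither theorem excludes a vacuum core at positive times. The further regularity statements of \cite[Theorem 2.2]{Cao} are not used or discussed here.
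\end{rmk}

To prove Theorem \ref{T1}, we cut the whole ball into $N$ shells of equal mass, give each shell a uniform density, and move the interfaces by Newton's law. This system has an exact energy identity. A power of the volume of each shell solves a linear ODE, which gives the density bound and the strong convergence of the density. One estimate for $\sigma$ gives compactness and the boundary condition.

The system also has an exact virial identity, and this determines the growth of the support. By a strong solution we mean a classical solution that is regular up to the origin and the free boundary.

\begin{theorem}[Expanding rate of the free boundary]\label{T2}
Under the hypotheses of Theorem \ref{T1}, the weak solution constructed in its proof satisfies
\begin{equation}\label{rate}
c(1+t)^{\frac1{3\gamma}}\le a(t)\le C(1+t)^{\frac1{3\gamma}}\qquad(t\ge0),
\end{equation}
with $c,C>0$ depending only on $\gamma$, $\nu$ and the data. The same holds for any strong solution with these data, as long as it exists.
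\end{theorem}

\begin{rmk}
For strong solutions, \cite[Theorem 2.3]{Cao} states the large-time bounds $t^{1/4}\lesssim a\lesssim t^{1/3}$ when $\gamma=\frac43$, and $a\approx t^{1/3}$ when $\gamma<\frac43$. Theorem \ref{T2} sharpens the first statement and corrects the second. In fact the energy identity gives $(a^{3/2})'\in L^2(0,\infty)$ for a global solution, which already forces $a=o(t^{1/3})$. The lower bound $t^{1/3}$ is derived in \cite{Cao} from a time-independent bound $Q(\rho(t))\ge\Lambda>0$, whereas Section \ref{S5} shows that $Q\le E\to0$ in the viscous problem.
\end{rmk}

Section \ref{S3} turns Assumption \ref{A} into a bound on the gravitational energy. Theorem \ref{T1} is proved in Section \ref{S4} and Theorem \ref{T2} in Section \ref{S5}. Positive constants $c,C$ may depend on $\gamma$, $\nu$, the data and any indicated parameters, but never on the number of shells.

\section{Variational methods}\label{S3}
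Set $\theta=\frac1{3(\gamma-1)}$. Our range of $\gamma$ corresponds to $\theta\ge1$ and $\gamma\theta<2$. For a radial density $0\le\rho\in L^1\cap L^\gamma$, H\"older's inequality gives
\begin{equation}\label{holder}
m(r)^{\gamma}\le U(\rho)\big(\tfrac{4\pi}3r^3\big)^{\gamma-1},\qquad\text{hence}\qquad m(r)^{\gamma\theta}\le CU(\rho)^\theta r.
\end{equation}
Integrating by parts, we find $W=\frac12\int_0^\infty m^2r^{-2}dr=-\frac12\int\rho\varPhi\,dV$. Multiplying \eqref{LE} by $r$ and integrating against $dV$, we find
\begin{equation}\label{poh}
W(\rho_\mu)=3U_\mu,\qquad E_\mu=\frac{4-3\gamma}{\gamma-1}U_\mu,\qquad\text{where }U_\mu:=U(\rho_\mu).
\end{equation}

The next lemma is a form of the known variational description of the Lane-Emden stars \cite{CCL}. For radial densities the usual direct method (cf. \cite{W}) is short, so we include it.

\begin{lem}\label{sharp}
Among nonzero radial densities in $L^1\cap L^\gamma$, the quotient
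\[
J(\rho)=\frac{W(\rho)}{M(\rho)^{2-\gamma\theta}U(\rho)^\theta}
\]
is maximized by each $\rho_\mu$.
\end{lem}

\begin{proof}
The quotient is invariant under dilations and under multiplication by positive constants. So $J(\rho_\mu)$ does not depend on $\mu$, and there is a maximizing sequence with unit mass and $U=1$. A subsequence converges weakly in $L^\gamma$ to some $\rho$ with $M(\rho),U(\rho)\le1$. The mass functions converge pointwise and are bounded by $\min\{1,Cr^{1/(\gamma\theta)}\}$. Since $\gamma\theta<2$, dominated convergence shows that $W$ converges. Hence $\rho$ is a maximizer.

Multiply $\rho$ by a constant so that $W(\rho)=3U(\rho)$. The first variation of $\log J$ gives
\[
-\frac{\varPhi}{W(\rho)}-\frac{2-\gamma\theta}{M(\rho)}-\frac{\gamma\theta\rho^{\gamma-1}}{U(\rho)}\le0\quad\text{a.e.},
\]
with equality where $\rho>0$. That is, $\frac\gamma{\gamma-1}\rho^{\gamma-1}=(-\varPhi-\lambda)_+$ for a constant $\lambda>0$. Thus $\rho$ is nonincreasing, has compact support, and solves \eqref{LE} for $r>0$.

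It remains to see that the central density is finite. Monotonicity gives $\rho\le Cr^{-3/\gamma}$. If $\rho\le Cr^{-\alpha}$ with $2<\alpha\le3/\gamma$, then $-\varPhi\le Cr^{2-\alpha}$, and so $\rho\le Cr^{-(\alpha-2)/(\gamma-1)}$. This step lowers the exponent by at least $\frac{5\gamma-6}{\gamma(\gamma-1)}>0$. After finitely many steps the exponent is less than $2$ (if it equals $2$, increase it slightly and take one more step). Then $\varPhi$ and $\rho$ are bounded, so $\rho=\rho_\mu$ for some $\mu$.
\end{proof}

Assumption \ref{A} will be used only through the following consequence.

\begin{lem}\label{barrier}
Under Assumption \ref{A}, there are $\kappa\in(0,1)$ and $\bar U>0$ such that
\begin{equation}\label{strict}
U(\rho_0)<\bar U,\qquad E_0<\Big(\frac1{\gamma-1}-3\kappa\Big)\bar U,
\end{equation}
and every radial density of mass $M$ satisfies
\begin{equation}\label{WU}
W(\rho)\le3\kappa\,U(\rho)\big(U(\rho)/\bar U\big)^{\theta-1}.
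\end{equation}
\end{lem}

\begin{proof}
If $\gamma=\frac43$, then $\theta=1$. By Lemma \ref{sharp} and \eqref{poh}, we can take $\kappa=(M/M_{ch})^{2/3}$ and any large $\bar U$.

Let $\gamma<\frac43$, and put $\beta=\frac{4-3\gamma}{5\gamma-6}$ and $B=M_1^2/R_1$. By \eqref{LE}, we have $\frac\gamma{\gamma-1}\rho_1^{\gamma-1}+\varPhi=-M_1/R_1$ on $[0,R_1]$. Integrating against $\rho_1dV$ and using \eqref{poh}, we get $B=\frac{5\gamma-6}{\gamma-1}U_1$. Hence $E_1=\beta B$ and $l_1=(1+\beta)B$. Since $1+\beta=\frac{2(\gamma-1)}{5\gamma-6}$, condition \eqref{I} reads
\[
ME_0^\beta<M_1E_1^\beta .
\]
By \eqref{scaling}, the product $M_\mu E_\mu^\beta$ is independent of $\mu$. Choosing $\mu$ with $M_\mu=M$, we obtain $E_0<E_\mu$. Also $E=K+Q+\frac{4-3\gamma}{\gamma-1}U$ and $Q(\rho_0)>0$, so $U(\rho_0)<U_\mu$ by \eqref{poh}.

Lemma \ref{sharp} gives \eqref{WU} for any $\bar U$, with $\kappa=(\bar U/U_\mu)^{\theta-1}$. If $\bar U$ is slightly smaller than $U_\mu$, then $\kappa<1$ and \eqref{strict} holds, because $(\frac1{\gamma-1}-3)U_\mu=E_\mu$.
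\end{proof}

\section{Existence of global weak solutions}\label{S4}
Let $h=M/N$ and $x_i=ih$. The unknowns of the approximate problem are radii $0=r_0<r_1(t)<\dots<r_N(t)$. The $i$-th shell $r_{i-1}<r\le r_i$ carries mass $h$. A dot denotes $\dt$. With $V_i=\frac{4\pi}3r_i^3$ and $A_i=4\pi r_i^2$, we define for $1\le i\le N$
\[
v_i=\frac{V_i-V_{i-1}}h,\qquad\varrho_i=\frac1{v_i},\qquad w_i=\frac{\dot v_i}{v_i},\qquad\sigma_i=\varrho_i^\gamma-\nu w_i .
\]
Thus $\varrho_i$ is the density of the shell and $w_i$ stands for $\dv u$. We write $\ph f_i=(f_{i+1}-f_i)/h$ and $\|f\|^2=h\sum f_i^2$. Sums run over $1\le i\le N$ unless restricted.

Let $X_0:[0,M]\to[0,a_0]$ be the inverse of the mass function of $\rho_0$. The approximate problem is
\begin{equation}\label{ode}
\begin{gathered}
\ddot r_i=-A_i\,\ph\sigma_i-\frac{x_{i-1}}{r_i^2}\quad(1\le i\le N),\qquad\sigma_{N+1}:=0,\\
r_i(0)=X_0(x_i),\qquad\dot r_i(0)=u_0(r_i(0)).
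\end{gathered}
\end{equation}
The right-hand side is smooth in $(r_i,\dot r_i)_{i}$ while the radii are strictly ordered, so there is a unique local solution. Note that $\varrho_i(0)$ and $w_i(0)$ are the averages of $\rho_0$ and $\dv u_0$ over the $i$-th shell with respect to $dV$.

\subsection{A priori estimates}
\subsubsection{Basic energy estimate}
Define
\[
K^N=\frac12\|\dot r\|^2,\qquad U^N=h\sum\varrho_i^{\gamma-1},\qquad W^N=h\sum\frac{x_{i-1}}{r_i},\qquad D^N=h\sum v_iw_i^2,
\]
and $E^N=K^N+\frac1{\gamma-1}U^N-W^N$. We identify a sequence $(f_i)$ with the step function on $(0,M]$ that equals $f_i$ on $(x_{i-1},x_i]$. Then $h\sum f_i$ is an integral in the mass variable $x$.

By \eqref{data}, we have $\varrho_i(0)\le\|\rho_0\|_{L^\infty}$, $X_0(x)\ge cx^{1/3}$ and $u_0(r)^2\le C/r$. The last bound is the Cauchy-Schwarz inequality applied to $\int_r^{a_0}\pr u_0$. Dominated convergence in $x$ now gives
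\begin{equation}\label{init}
U^N(0)\to U(\rho_0),\qquad E^N(0)\to E_0\qquad(N\to\infty).
\end{equation}
From now on $N$ is so large that $U^N(0)$ and $E^N(0)$ satisfy the inequalities \eqref{strict}. The first lemma uses a continuity argument as in \cite{KL}, but with the sharp constant.

\begin{lem}\label{L1}
The solution of \eqref{ode} is global, and $\dot E^N=-\nu D^N$. For all $s,t\ge0$ and all $i$,
\begin{gather}
U^N<\bar U,\qquad W^N\le3\kappa U^N,\qquad K^N(t)+\int_0^\infty D^Nd\tau\le C,\label{en}\\
r_i\ge cx_i^{\gamma\theta},\qquad \frac{\dot V_i^2}{V_i}=12\pi r_i\dot r_i^2\le D^N,\qquad|r_i^{3/2}(t)-r_i^{3/2}(s)|\le C|t-s|^{1/2}.\label{paths}
\end{gather}
\end{lem}

\begin{proof}
Multiply \eqref{ode} by $h\dot r_i$ and sum by parts. Since $A_i\dot r_i=\dot V_i$,
\[
\dot K^N-\dot W^N=h\sum\sigma_i\dot v_i=-\frac{\dot U^N}{\gamma-1}-\nu D^N,
\]
which is the energy identity.

The radial density equal to $\varrho_i$ on the $i$-th shell has mass $M$ and $U=U^N$. It has $W\ge W^N$, because $m\ge x_{i-1}$ and $r\le r_i$ on that shell. So \eqref{WU} holds for $W^N$ and $U^N$. If $U^N$ reached $\bar U$, we would have $E^N\ge(\frac1{\gamma-1}-3\kappa)\bar U>E^N(0)$ at that time, which is impossible. Hence $U^N<\bar U$, $W^N\le3\kappa U^N$ and
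\begin{equation}\label{coercive}
K^N+3(1-\kappa)U^N\le E^N\le E^N(0).
\end{equation}
For fixed $N$, the velocities are therefore bounded and the $v_i$ are bounded away from zero. So the solution is global, and \eqref{en} follows.

The first bound in \eqref{paths} is \eqref{holder}. The second is the Cauchy-Schwarz inequality for $\dot V_i=h\sum_{j\le i}v_jw_j$. It shows that $\dt r_i^{3/2}$ is bounded in $L^2(0,\infty)$, which gives the third.
\end{proof}

\subsubsection{Pointwise bounds for the density}
Put $S_i(t)=\frac\gamma\nu\int_0^t\sigma_i\,d\tau$. The definition of $\sigma_i$ can be written as the linear equation $\dt v_i^\gamma=\frac\gamma\nu(1-\sigma_iv_i^\gamma)$. Therefore, for $0\le s\le t$,
\begin{equation}\label{formula}
v_i^\gamma(t)=v_i^\gamma(s)\,e^{S_i(s)-S_i(t)}+\frac\gamma\nu\int_s^te^{S_i(\tau)-S_i(t)}d\tau .
\end{equation}
The last term bounds $v_i(t)$ from below however compressed the shell was at time $s$. This leads to the key estimate.

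\begin{lem}\label{L2}
For each $\delta>0$ there is $C_\delta$, independent of $i$ and $t$, such that
\begin{equation}\label{rhobound}
r_i(t)\ge\delta\quad\Longrightarrow\quad\varrho_i(t)\le C_\delta .
\end{equation}
Moreover, $v_i(t)\le C_{\xi,T}\,v_i(0)$ whenever $x_i\ge\xi>0$ and $t\le T$.
\end{lem}

\begin{proof}
Divide \eqref{ode} by $A_j$ and sum over $j\ge i$. Since $\sigma_{N+1}=0$,
\[
4\pi\sigma_i=\dt\Big(h\sum_{j\ge i}\frac{\dot r_j}{r_j^2}\Big)+h\sum_{j\ge i}\Big(\frac{2\dot r_j^2}{r_j^3}+\frac{x_{j-1}}{r_j^4}\Big).
\]
Here $r_j\ge r_i$ and $\|\dot r\|\le C$. Thus
\begin{equation}\label{osc}
r_i\ge\delta/2\text{ on }[s,t]\quad\Longrightarrow\quad|S_i(t)-S_i(\tau)|\le C_\delta(1+t-s)\text{ for }\tau\in[s,t].
\end{equation}

Suppose $r_i(t)\ge\delta$. By the last bound in \eqref{paths}, there is $\tau_\delta\in(0,1]$, independent of $N$, $i$ and $t$, such that $r_i\ge\delta/2$ on $[s,t]$ for $s=\max\{0,t-\tau_\delta\}$. By \eqref{osc}, the exponentials in \eqref{formula} are at least $c_\delta$. If $s=0$, the first term of \eqref{formula} is at least $c_\delta\|\rho_0\|_{L^\infty}^{-\gamma}$. If $s>0$, the second term is at least $\frac\gamma\nu c_\delta\tau_\delta$. This proves \eqref{rhobound}.

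If $x_i\ge\xi$, then $r_i\ge c\xi^{\gamma\theta}$ at all times, so \eqref{osc} applies with $s=0$. Then \eqref{formula} gives $v_i^\gamma(t)\le C_{\xi,T}(v_i^\gamma(0)+1)$. As $v_i(0)\ge\|\rho_0\|_{L^\infty}^{-1}$, the second claim follows.
\end{proof}

\subsubsection{Estimate of the effective viscous flux}
Our last estimate is a discrete version of the standard $H^1$ bound for $\sigma$; compare \cite{KL} and \cite[Lemma 4.6]{Cao}.

\begin{lem}\label{L3}
Let $0<\xi<M$, $T>0$ and $h\le\xi/4$. Then
\[
\sup_{t\le T}\,h\sum_{x_i\ge\xi}v_iw_i^2+\int_0^Th\sum_{x_i\ge\xi}\Big(\sigma_i^2+(\ph\sigma_i)^2+\ddot V_i^2\Big)dt\le C_{\xi,T}.
\]
\end{lem}

\begin{proof}
Constants in this proof may depend on $\xi$ and $T$. Fix a Lipschitz function $0\le\phi\le1$ that vanishes on $[0,\xi/2]$ and equals $1$ on $[\xi,\infty)$. Set
\[
\phi_i=\phi(x_i),\qquad g_i=\phi_i\sigma_i,\qquad G=h\sum v_ig_i^2 .
\]
Only indices with $x_i\ge\xi/4$ contribute to sums that involve $\phi$ or $g$. For these indices, Lemmas \ref{L1} and \ref{L2} give $c\le r_i\le C$ and $\varrho_i\le C$. In particular,
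\begin{equation}\label{sigmaL2}
h\sum_{x_i\ge\xi/4}\sigma_i^2\le C(1+D^N).
\end{equation}
Also $v_i\sigma_i^2\le2\varrho_i^{2\gamma-1}+2\nu^2v_iw_i^2$, so $G(0)\le C$ by Jensen's inequality and $u_0\in H^1$. By \eqref{ode}, \eqref{en} and \eqref{paths},
\begin{equation}\label{Vdd}
\ddot V_i=-A_i^2\ph\sigma_i+f_i,\qquad f_i:=8\pi r_i\dot r_i^2-4\pi x_{i-1},\qquad\|f\|^2\le C(1+D^NK^N)\le C(1+D^N).
\end{equation}

Differentiating $v_i\sigma_i=v_i^{1-\gamma}-\nu\dot v_i$, we get
\[
\frac12\dt(v_i\sigma_i^2)=-\nu\sigma_i\ddot v_i-\dot v_i\sigma_i\Big((\gamma-1)\varrho_i^\gamma+\frac{\sigma_i}2\Big).
\]
Multiply by $h\phi_i^2$, sum by parts and insert \eqref{Vdd}:
\begin{equation}\label{G}
\frac{\dot G}2+\nu h\sum A_i^2\,\ph\sigma_i\,\ph(\phi g)_i=\nu h\sum f_i\,\ph(\phi g)_i-h\sum v_iw_ig_i\Big((\gamma-1)\phi_i\varrho_i^\gamma+\frac{g_i}2\Big).
\end{equation}
Expanding the products shows that
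\[
\ph\sigma_i\,\ph(\phi g)_i=(\ph g_i)^2-(\ph\phi_i)^2\sigma_i\sigma_{i+1}.
\]
By \eqref{sigmaL2}, the second term on the left of \eqref{G} is therefore at least $c\|\ph g\|^2-C(1+D^N)$. Since $g_{N+1}=0$, we have $\max|g_i|\le\sqrt M\|\ph g\|$, and hence $\|\ph(\phi g)\|\le C\|\ph g\|$. Finally, $h\sum v_i|w_ig_i|\le(D^NG)^{1/2}$. So the right side of \eqref{G} is at most
\[
C(1+D^N)^{1/2}\|\ph g\|+C(D^NG)^{1/2}(1+\|\ph g\|).
\]
Young's inequality yields
\[
\dot G+c\|\ph g\|^2\le C(1+D^N)(1+G).
\]
By \eqref{en} and Gronwall's inequality, $\sup_{t\le T}G+\int_0^T\|\ph g\|^2dt\le C$. The lemma follows from this bound, \eqref{sigmaL2}, \eqref{Vdd} and $\nu^2v_iw_i^2\le2v_i\sigma_i^2+2\varrho_i^{2\gamma-1}$.
\end{proof}

\subsection{Compactness arguments}
\subsubsection{Convergence in Lagrangian coordinates}
Let $X^N,\varrho^N,\Sigma^N$ be the step functions of $x$ given by $r_i,\varrho_i,\sigma_i$.

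\begin{lem}\label{L4}
Along a subsequence, the following hold on every rectangle $\mathcal R=[\xi,M]\times[0,T]$ with $0<\xi<M$.
\begin{enumerate}
\item[(a)] $X^N$, $\pt X^N$ and $\varrho^N$ converge uniformly to continuous functions $X$, $\pt X$ and $\varrho$. We have $\varrho>0$ for $x<M$ and $\varrho(M,t)=0$.
\item[(b)] $\Sigma^N\rightharpoonup\Sigma$ in $L^2(\mathcal R)$, where $\Sigma\in L^2(0,T;H^1(\xi,M))$ and $\Sigma(M,t)=0$ for a.e. $t$.
\end{enumerate}
\end{lem}

\begin{proof}
By a diagonal argument it is enough to treat one rectangle. For $\xi\le x_i\le x_j$ and $t\le T$, the Cauchy-Schwarz inequality and Lemmas \ref{L3} and \ref{L2} give
\[
|S_j-S_i|^2\le C(x_j-x_i),\qquad|\dot V_j-\dot V_i|^2\le C(V_j-V_i)\le C\big(X_0^3(x_j)-X_0^3(x_i)\big).
\]
Let $F^N$ be the step function given by either $S_i$ or $\dot V_i$. Since $X_0$ is continuous, there is a modulus of continuity $\omega$, independent of $N$ and $t$, with
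\[
|F^N(x,t)-F^N(y,t)|\le\omega(|x-y|+h).
\]
By Lemma \ref{L3}, $\pt F^N$ is bounded in $L^2(\mathcal R)$. Comparing $F^N$ with its average over an $x$-interval of length $\ell\le M-\xi$, we get
\[
|F^N(x,t)-F^N(x,s)|\le2\omega(\ell+h)+C(|t-s|/\ell)^{1/2}.
\]
Also $F^N(\cdot,0)$ is uniformly bounded. So the $F^N$ are bounded, and equicontinuous up to errors that vanish as $h\to0$. By the Arzel\`a-Ascoli theorem, a subsequence converges uniformly to a continuous function.

Integrating $\dot V_i$ in time and using $r_i\ge c\xi^{\gamma\theta}$, we obtain the convergence of $X^N$ and $\pt X^N$. Let $S$ be the limit of $(S_i)$. By \eqref{data}, $\varrho^N(\cdot,0)\to\rho_0(X_0)$ uniformly on $[\xi,M]$. Hence \eqref{formula} with $s=0$ shows that $\varrho^N\to\varrho$ uniformly, where
\[
\varrho^\gamma=\frac{\rho_0^\gamma(X_0)\,e^{S}}{1+\frac\gamma\nu\rho_0^\gamma(X_0)\int_0^te^{S}d\tau}.
\]
This proves (a).

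By Lemma \ref{L3}, the step functions $(\ph\sigma_i)$ have a weak limit $\Gamma\in L^2(\mathcal R)$ along a subsequence. Since $\sigma_i=-h\sum_{j\ge i}\ph\sigma_j$, (b) holds with $\Sigma=-\int_x^M\Gamma\,dy$.
\end{proof}

\subsubsection{Return to Eulerian coordinates}
Passing to the limit in $V_j-V_i=h\sum_{i<k\le j}v_k$ gives
\begin{equation}\label{jac}
4\pi X^2\px X=1/\varrho\qquad(0<x<M).
\end{equation}
So $X(\cdot,t)$ is an increasing homeomorphism of $(0,M]$ onto $(b(t),a(t)]$, where $a(t):=X(M,t)$ and $b(t):=X(0+,t)\ge0$. Define $\rho(X(x,t),t)=\varrho(x,t)$, and set $\rho=0$ outside $(b(t),a(t)]$. By \eqref{jac}, for every measurable $F\ge0$,
\begin{equation}\label{push}
\int F\rho\,dV=\int_0^MF(X(x,t))\,dx,\qquad\text{and in particular}\qquad m(X(x,t),t)=x.
\end{equation}

The velocity must also be defined in the possible vacuum core $r\le b(t)$, so we construct it from its divergence. Let $w^N(r,t)$ equal $w_i(t)$ on the $i$-th shell and $0$ for $r>r_N$. Then $\int(w^N)^2dV=D^N$. By \eqref{en}, a subsequence converges weakly to some $w$ in $L^2((0,\infty)^2,dVdt)$. Set
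\begin{equation}\label{u}
u(r,t)=\frac1{4\pi r^2}\int_0^rw\,dV,\qquad\text{so that}\qquad\dv u=w,\qquad12\pi ru^2\le\int_0^rw^2dV.
\end{equation}

We have $A_i\dot r_i=\int_0^{r_i}w^NdV$. For fixed $x$, the indicator function of $\{r<X^N(x,t),\ t<T\}$ converges strongly in $L^2(dVdt)$. Hence
\begin{equation}\label{flow}
\pt X(x,t)=u(X(x,t),t)
\end{equation}
for a.e. $t$, first for all rational $x$ and then, by continuity, for all $x\in(0,M]$. On the exceptional null set of times, we redefine $u$ on $(b(t),a(t)]$ by \eqref{flow}. Then $(\rho,u,a)$ takes the initial data, $a\in C^1([0,\infty))$, and $a'(t)=u(a(t),t)$.

\subsubsection{Verification of weak solutions}
\begin{proof}[Proof of Theorem \ref{T1}]
The bound for $\rho$ on $\{r\ge\delta\}$ follows from \eqref{rhobound}. It remains to check \eqref{energy} and parts (i), (ii) and (iv) of Definition \ref{def}.

\medskip\noindent\emph{Step 1: the energy.} Fix $t$. On $(x_{i-1},x_i]$ we have $x_{i-1}/r_i\le Cx^{1-\gamma\theta}$ by \eqref{paths}. This is integrable because $\gamma\theta<2$, so $W^N\to W(\rho)$ by \eqref{push}. Fatou's lemma gives $K(\rho,u)\le\liminf K^N$ and $U(\rho)\le\liminf U^N\le\bar U$. The dissipation is weakly lower semicontinuous. With \eqref{init} and the energy identity, this proves the upper bound in \eqref{energy}. By \eqref{WU} we have $W(\rho)\le3U(\rho)$, so $E\ge0$. These bounds also give (i).

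\medskip\noindent\emph{Step 2: the traces.} By Lemma \ref{L4}(a), $\rho(\cdot,t)$ is continuous on $(b(t),a(t)]$ and vanishes at $a(t)$. Passing to the limit in
\[
\nu(\dot V_j-\dot V_i)=h\sum_{i<k\le j}v_k(\varrho_k^\gamma-\sigma_k)
\]
gives $\nu\px(4\pi X^2\pt X)=(\varrho^\gamma-\Sigma)/\varrho$ for $0<x<M$. By \eqref{jac} and \eqref{flow}, the left side equals $\nu(\dv u)(X,t)/\varrho$. Thus $\sigma(r,t)=\Sigma(m(r,t),t)$ a.e. in $b(t)<r<a(t)$. For $r\ge X(\xi,t)$, the derivative $\pr m=4\pi r^2\rho$ is bounded on $[0,T]$. So Lemma \ref{L4}(b) gives $\sigma\in L^2(0,T;H^1(X(\xi,t),a(t)))$, with zero trace at $a(t)$. This is (iv).

\medskip\noindent\emph{Step 3: the mass equation.} By \eqref{flow}, $\dt\varphi(X,t)=(\pt\varphi+u\pr\varphi)(X,t)$. Integrating over $(0,M)\times(t_1,t_2)$ and using \eqref{push}, we obtain \eqref{wmass}.

\medskip\noindent\emph{Step 4: the momentum equation.} We first simplify the viscous term with the identity
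\[
r^2\Big(\dv u\dv\psi-\pr u\,\pr\psi-\frac{2u\psi}{r^2}\Big)=2\pr(ru\psi).
\]
By \eqref{u}, $ru^2\to0$ as $r\to0$ for a.e. $t$. Taking $\psi=u$ shows that $\pr u,\,u/r\in L^2_tL^2(dV)$. Taking a test function $\psi$ then shows that $\int\mathcal B(u,\psi)\,dV=\nu\int w\dv\psi\,dV$.

Extend $\psi$ by zero for $r\ge a(t)$, and let $\langle\cdot\rangle_i$ denote the average over the $i$-th shell. Then $A_i\psi(r_i,t)-A_{i-1}\psi(r_{i-1},t)=hv_i\langle\dv\psi\rangle_i$. Multiplying \eqref{ode} by $h\psi(r_i,t)$ and summing by parts, we obtain
\begin{equation}\label{dmom}
\begin{aligned}
\dt\,h\sum\dot r_i\psi(r_i,t)={}&h\sum\Big(\dot r_i\pt\psi+\dot r_i^2\pr\psi-\frac{x_{i-1}}{r_i^2}\psi\Big)(r_i,t)\\
&+h\sum\varrho_i^{\gamma-1}\langle\dv\psi\rangle_i-\nu\int w^N\dv\psi\,dV.
\end{aligned}
\end{equation}
We integrate this over $[t_1,t_2]$ and regard the sums as integrals in $x$. The last term converges because $w^N\rightharpoonup w$.

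Suppose first that $\psi=0$ for $r\le\delta$. Only indices with $r_i>\delta$ then contribute to the sums. For them, $\varrho_i\le C_\delta$ by \eqref{rhobound} and $\dot r_i^2\le C_\delta D^N$ by \eqref{paths}. So the range $x<\xi$ contributes $O(\xi)$ to the time integrals of the sums on the right, uniformly in $N$. It contributes $O(\sqrt\xi)$ on the left, since $K^N\le C$. On the range $x\ge\xi$, the widths $r_i-r_{i-1}$ tend to zero and all integrands converge uniformly, by Lemma \ref{L4}(a). Let $N\to\infty$ and then $\xi\to0$. By \eqref{push} and \eqref{flow}, the result is \eqref{wmom}.

For a general test function, apply this to $\psi_\delta=\chi(r/\delta)\psi$, where $\chi$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Since $|\psi|\le Cr$, the functions $\psi_\delta/r$, $\pr\psi_\delta$ and $\pt\psi_\delta$ are bounded uniformly in $\delta$. Hence the integrands in \eqref{wmom} are dominated by a multiple of $\rho|u|$ on the left, and by a multiple of
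\[
\rho|u|+\rho u^2+\frac{\rho m}r+\rho^\gamma+|\pr u|+\frac{|u|}r\in L^1(\Omega_T,dVdt)
\]
on the right. Letting $\delta\to0$ gives \eqref{wmom} for $\psi$.
\end{proof}

\section{Expanding rate of the free boundary}\label{S5}
As in \cite{KL,CCL,Cao}, we start from the virial identity. We combine it with the dissipation to show that the energy decays like $a^{-3(\gamma-1)}$. Below, $f\approx g$ means $cg\le f\le Cg$ with constants independent of $t$ and $N$.

\begin{proof}[Proof of Theorem \ref{T2}]
Consider the solution of \eqref{ode}, and omit the superscript $N$. Put
\[
Z=4\pi\nu r_N^3,\qquad P=h\sum r_i\dot r_i,\qquad q=2K+3U-W.
\]
The computation leading to \eqref{dmom} also applies to $\psi=r$. Together with Lemma \ref{L1}, it gives
\begin{equation}\label{virial}
\dot Z+\dot P=q,\qquad-\dot E=\nu D\ge\frac{\dot Z^2}{3Z}.
\end{equation}
From \eqref{en}, \eqref{coercive}, \eqref{WU} and \eqref{holder}, we have
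\begin{equation}\label{compare}
q\approx E\approx K+U,\qquad W\le CE^\theta,\qquad cZ^{1-\gamma}\le E\le C.
\end{equation}
In particular $Z\ge c$. The bounds $K\le C$ and $12\pi r_i\dot r_i^2\le D$ give, respectively,
\begin{equation}\label{P}
|P|\le CZ^{1/3},\qquad|P|\le C(ZD)^{1/2}.
\end{equation}

We claim that $E\le CZ^{1-\gamma}$. By \eqref{virial},
\[
-3Z\dot E\ge\dot Z^2-\dot P^2=q(\dot Z-\dot P).
\]
Since $3(\gamma-1)\le2$ and $4-3\gamma=3(\gamma-1)(\theta-1)$, \eqref{compare} gives
\[
3(\gamma-1)E\le q+(4-3\gamma)W\le q\big(1+C(\theta-1)E^{\theta-1}\big).
\]
As $\dot E\le0$, these two inequalities yield
\begin{equation}\label{logE}
(\gamma-1)\frac{\dot Z-\dot P}Z\le-\frac{3(\gamma-1)\dot E}q\le-\dt\big(\log E+CE^{\theta-1}\big).
\end{equation}
By \eqref{virial} and \eqref{P}, we have $|P|/Z\le C$ and $|P\dot Z|/Z^2\le CD$. Therefore
\[
\Big|\int_0^t\frac{\dot P}Z\,d\tau\Big|=\Big|\Big[\frac PZ\Big]_0^t+\int_0^t\frac{P\dot Z}{Z^2}\,d\tau\Big|\le C.
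\]
Integrating \eqref{logE}, we get $\log(EZ^{\gamma-1})\le C$, as claimed.

By \eqref{P} and $Z\ge c$, there is a constant $C_0$ such that $Y:=Z+P+C_0\approx Z$. Then
\[
\dot Y=q\approx E\approx Y^{1-\gamma},\qquad Y(0)\approx1,
\]
so $Y^\gamma\approx1+t$. This is \eqref{rate} for $r_N(t)$. Since $r_N(t)\to a(t)$, it holds for the weak solution.

For a strong solution, take $Z=4\pi\nu a^3$, $P=\int\rho ur\,dV$ and $D=\int_0^a(\dv u)^2dV$. Multiplying the momentum equation by $u$ and by $r$, and using \eqref{bc}, we get $\dot E=-\nu D$ and $\dot Z+\dot P=q$. The Cauchy-Schwarz inequality gives $12\pi ru^2\le D$, and the continuity argument of Lemma \ref{L1} gives \eqref{en} and \eqref{coercive}. So \eqref{virial}-\eqref{P} hold, and the rest of the proof is unchanged.
\end{proof}

\end{document}
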